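\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,paralist}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lip}{\mathrm{Lip}_\sigma}
\newcommand{\low}{\mathrm{L}_\sigma}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem*{Itheorem}{Informal Theorem}
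\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\title{\bf A Short Proof of the Phase Transition for a Family of
Stochastic Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan, Kim, Mueller, and Shiu proved that the equation
\[
	\partial_t\psi=\partial_x^2\psi+V(\psi)+\lambda\sigma(\psi)\dot W
\]
on the circle, with space-time white noise $\dot W$ and a reaction term of
Fisher--KPP or Allen--Cahn type, has a line segment of invariant measures when
$\lambda$ is small, and only the trivial one when $\lambda$ is large.

We give a short proof of the whole theorem under its original hypotheses. A
non-trivial invariant measure comes from It\^o's formula for one explicit
quadratic form, its uniqueness from one change of measure, and extinction from
It\^o's formula for the total mass. The proof also gives explicit ranges of
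$\lambda$ for the two regimes, and convergence in total variation without time
averaging.\\

\noindent{\it Keywords:} Stochastic heat equation; invariant measures; phase
transition; Lyapunov function; coupling by change of measure.\\

\noindent{\it AMS 2020 subject classification:} Primary: 60H15. Secondary: 35R60, 37L40.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\T$ for the interval $[-1,1]$ with its endpoints identified, and let
$\dot W$ be a space-time white noise on $\R_+\times\T$. This paper concerns the
non-negative solutions of
\begin{equation}\label{eq:RD}
	\partial_t\psi=\partial_x^2\psi+V(\psi)+\lambda\sigma(\psi)\dot W
	\quad\text{on $(0,\infty)\times\T$},\qquad \psi(0)=\psi_0,
\end{equation}
where $\lambda>0$. The precise hypotheses are in \S\ref{sec:main}; typical
examples are $\sigma(x)=x$ together with $V(x)=x-x^2$ or $V(x)=x-x^3$.

The zero function is a stationary state of \eqref{eq:RD}. The reaction drives
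small solutions away from it, and the noise drives them toward it. Following a
prediction of Zimmermann et al.\ \cite{ZTPS}, Khoshnevisan, Kim, Mueller, and
Shiu \cite{KKMS} showed that either effect can prevail.

\begin{Itheorem}
Equation \eqref{eq:RD} is well posed, and:
\begin{compactenum}
	\item {\rm [Low noise]} For small $\lambda$, exactly one invariant
		probability measure gives no mass to the zero function, and it attracts
		every non-zero initial profile;
	\item {\rm [High noise]} For large $\lambda$, every solution tends to zero
		exponentially fast.
\end{compactenum}
\end{Itheorem}

The proof in \cite{KKMS} is long. Existence is obtained by comparing
$\inf_x\psi(t,x)$ with a biased random walk along a sequence of stopping times.
Uniqueness uses a support theorem and four couplings, two of which go back to
Mueller \cite{Mueller93}. Extinction is obtained by adapting the main theorem of
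\cite{KKMS20}.

The existence part has been revisited since. Blessing and Rosati \cite{BR}
quantify the instability of zero for noise that is regular in space. F\"oldes
and Stacy \cite{FS} develop a general theory of stochastic persistence, and
apply it to the Fisher--KPP equation with weak space-time white noise and
differentiable $\sigma$. Both papers work with the Lyapunov exponent of the
linearized equation. In \cite{FS} this requires tightness of the projective
process, which is derived from several Lyapunov functions and semigroup
estimates.

Our proof needs neither the linearized equation nor any quantitative lower bound
on $\inf_x\psi$. After a routine moment bound, it has three steps.

\emph{Existence.} Let $M=\int_\T\psi$ be the total mass. One would like to show
that $\log M$ drifts upward when $\psi$ is small. The obstacle is the It\^o
correction, which is of order $\lambda^2\|\psi\|_{L^2}^2/M^2$ and is large for
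concentrated profiles. We replace $M^2$ by the comparable quantity
\[
	Q=\iint K(x-y)\psi(x)\psi(y)\,\d x\,\d y,
	\qquad K(x)=1+|x|-\tfrac12x^2 .
\]
The heat flow increases $Q$ at the rate $4\|\psi\|_{L^2}^2-2M^2$, and for small
$\lambda$ this gain absorbs the It\^o correction. The idea of controlling the
ratio $\|\psi\|_{L^2}^2/M^2$ through It\^o's formula for a Green-function
quadratic form comes from the theory of directed polymers; see Carmona and Hu
\cite{CH}.

\emph{Uniqueness.} Given a solution $v$ and a second positive initial profile,
we construct a process $z=v+(1-t)w$ that starts from that profile and solves
\eqref{eq:RD} after a shift of the noise. Since $z(1)=v(1)$, the transition
probabilities from positive profiles are all equivalent, and Doob's theorem
applies. This is a version of the coupling by change of measure of Arnaudon,
Thalmaier, and Wang \cite{ATW}, with the singular drift that Wang \cite{Wang}
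introduced for multiplicative noise. We need only qualitative absolute
continuity, so the degeneracy of $\sigma$ at zero costs nothing beyond strict
positivity.

\emph{Extinction.} As in \cite{KKMS20}, we show first that the total mass
decays. Here the H\"older norms of $\psi$ have bounded moments, so a
deterministic interpolation inequality transfers the decay to the supremum norm.

\medskip
We end this section with notation. For $x\in\T$, $|x|$ is the distance from $x$
to $0$, and $\d x$ has total mass $2$. The cones of non-negative and of strictly
positive functions in $C(\T)$ are $C_+(\T)$ and $C_{>0}(\T)$, and $\zero$ is the
zero function. The H\"older norm is
\[
	\|f\|_{C^\alpha(\T)}:=\|f\|_{C(\T)}+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
We write $(f,g)$ for the inner product of $L^2=L^2(\T)$, and $\|X\|_k$ for the
norm of a random variable $X$ in $L^k(\Omega)$. The heat semigroup
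$\cP_t=\exp(t\partial_x^2)$ on $\T$ has kernel $p_t(x,y)$. We enumerate the
orthonormal basis $2^{-1/2},\cos\pi x,\sin\pi x,\cos2\pi x,\ldots$ as
$e_0,e_1,\ldots$, and define $\nu_j$ by $e_j''=-\nu_je_j$. The noise is white
with respect to a filtration $\{\cF_t\}$ that satisfies the usual conditions.
The letter $C$ denotes finite constants that may change from line to line.

\section{The Main Results}\label{sec:main}

The hypotheses are those of \cite{KKMS}.

\subsection{Hypotheses on the diffusion coefficient}

The function $\sigma:\R\to\R$ is Lipschitz continuous, with Lipschitz constant
$\lip$, and $\sigma(0)=0$. With $\low:=\inf_{a\ne0}|\sigma(a)/a|$, we have
\[
	\low|a|\le|\sigma(a)|\le\lip|a|\qquad\text{for all $a\in\R$}.
\]

\subsection{Hypotheses on the potential}

We assume that $V(x)=x-F(x)$, where $F:\R_+\to\R_+$ satisfies:
\begin{compactenum}
	\item[\bf (F1)] $F\in C^2(\R_+)$, $F(0)=0$, and $F'\ge0$;
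	\item[\bf (F2)] $F'(0)<1$, and $F'(x)\to\infty$ as $x\to\infty$;
	\item[\bf (F3)] $F(x)=O(x^{m_0})$ as $x\to\infty$, for some $m_0>1$.
\end{compactenum}
Thus $V$ is locally Lipschitz, $V(0)=0$, $V(x)\le x$, and $0<V'(0)\le1$. Apart
from this we use only the following.

\begin{lemma}\label{lem:V}
\begin{compactenum}
	\item $V(x)/x\to-\infty$ as $x\to\infty$. In particular,
		$A_\gamma:=\sup_{x\ge0}\{V(x)+\gamma x\}$ is finite for every $\gamma>0$.
	\item $|V(x)|\le C(1+x^{m_0})$ for all $x\ge0$.
	\item For every $\kappa<V'(0)$ there exists $c>0$ such that
		$V(x)\ge(\kappa-cx^{m_0})x$ for all $x\ge0$.
\end{compactenum}
\end{lemma}

\begin{proof}
Part 1 follows from {\bf (F2)}, and part 2 from {\bf (F3)}. For part 3, choose
$\delta>0$ such that $V(x)\ge\kappa x$ on $[0,\delta]$. On $[\delta,\infty)$ we
have $F(x)\le cx^{m_0+1}$ by {\bf (F3)}, and $\kappa<1$.
\end{proof}

\subsection{The main results}

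The initial profile $\psi_0\in C_+(\T)$ is non random, and equations are
understood in the mild sense, which is recalled in \S\ref{sec:standard}. The
first theorem is standard. We prove it because it follows from a moment bound
that we need in any case.

\begin{theorem}\label{th:exist}
Equation \eqref{eq:RD} has a unique continuous, non-negative, adapted solution
$\psi$. Almost surely, $\psi(t)\in C^\alpha(\T)$ for all $t>0$ and
$\alpha\in(0,1/2)$. If $\psi_0\ne\zero$, then $\psi>0$ on $(0,\infty)\times\T$
a.s. The process $\{\psi(t)\}_{t\ge0}$ is a Feller process on $C_+(\T)$.
\end{theorem}

We write $P_t(f,\cdot)$ for the law of $\psi(t)$ when $\psi_0=f$. An
\emph{invariant measure} is a probability measure $\mu$ on $C_+(\T)$ such that
$\mu P_t=\mu$ for all $t\ge0$. The point mass $\delta_\zero$ is always
invariant. The next result contains the main theorem of \cite{KKMS} (Theorem 2.4
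in the arXiv version of December 2020).

\begin{theorem}\label{th:RD}
Suppose that $\low>0$, and define
\[
	\lambda_0:=\frac{\sqrt{V'(0)}}{\lip},\qquad \lambda_1:=\frac{2}{\low}.
\]
Then $0<\lambda_0<\lambda_1$, and the following hold for every
$\psi_0\in C_+(\T)\setminus\{\zero\}$.
\begin{compactenum}
	\item If $0<\lambda<\lambda_0$, then:
	\begin{compactenum}
		\item Exactly one invariant measure $\mu_+$ satisfies
			$\mu_+\{\zero\}=0$. It satisfies $\mu_+(C_{>0}(\T))=1$.
		\item The invariant measures are precisely
			$(1-a)\delta_\zero+a\mu_+$, where $0\le a\le1$.
		\item For all $\alpha\in(0,1/2)$ and $k\ge2$, the measure $\mu_+$ is
			carried by $C^\alpha(\T)$, and
			\[
				\int\|f\|_{C^\alpha(\T)}^k\,\mu_+(\d f)<\infty .
			\]
		\item $P_t(\psi_0,\cdot)\to\mu_+$ in total variation as $t\to\infty$.
			Consequently, $T^{-1}\int_0^TP_t(\psi_0,\cdot)\,\d t\to\mu_+$ in total
			variation as $T\to\infty$.
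	\end{compactenum}
	\item If $\lambda>\lambda_1$, then $\delta_\zero$ is the only invariant
		measure, and
		\[
			\limsup_{t\to\infty}\frac1t\log\|\psi(t)\|_{C(\T)}
			\le\frac15\left(1-\frac{\lambda^2\low^2}{4}\right)<0\qquad\text{a.s.}
		\]
\end{compactenum}
\end{theorem}

\begin{remark}
The condition $\lambda<\lambda_0$ is used only to construct $\mu_+$. For every
$\lambda>0$, the proof shows that either $\delta_\zero$ is the only invariant
measure, or (a), (b), and (d) hold. We do not address the question, raised in
\cite{KKMS}, of whether one critical value of $\lambda$ separates the two cases.
\end{remark}

Theorem \ref{th:exist} is proved in \S\ref{sec:exist}. Sections
\ref{sec:inv} and \ref{sec:unique} treat the existence and the uniqueness of
$\mu_+$, and \S\ref{sec:proof} completes the proof of Theorem \ref{th:RD}. The
appendix proves a classical positivity lemma in the form that we use.

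\section{Proof of Theorem \ref{th:exist}}\label{sec:exist}

\subsection{Standard facts}\label{sec:standard}

Call a predictable random field $\phi$ \emph{tame} if
$\sup_{t\le T}\sup_{x\in\T}\|\phi(t,x)\|_k<\infty$ for all $T>0$ and $k\ge2$. For
tame $r$ and $\phi$, the equation $\partial_tu=\partial_x^2u+r+\phi\dot W$ means
that $u(t)=\cP_tu(0)+Z(t)$, where
\[
	Z(t,x):=\int_{(0,t)\times\T}p_{t-s}(x,y)r(s,y)\,\d s\,\d y
	+\int_{(0,t)\times\T}p_{t-s}(x,y)\phi(s,y)\,W(\d s\,\d y).
\]
Continuous adapted integrands that are not tame are handled by stopping. An
equivalent formulation is that, for every $j$,
\begin{equation}\label{eq:modes}
	\d(u,e_j)=\{-\nu_j(u,e_j)+(r,e_j)\}\,\d t+\int_\T e_j(x)\phi(t,x)\,W(\d t\,\d x).
\end{equation}
In particular, the product rule holds when $u$ is multiplied by a smooth
function of $t$.

We use two facts from the basic theory; see \cite[Chapter 3]{Walsh} and
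\cite[Chapter 7]{DZ14}.

\medskip\noindent{\bf (S1)} Suppose that $r=r(t,x,u)$ and $\phi=\phi(t,x,u)$ are
predictable, tame at $u=0$, and Lipschitz in $u$ with a non-random constant.
Suppose that $u(0)$ is $\cF_0$-measurable, with moments that are bounded in $x$.
Then the equation has a unique tame solution. Its moments on $[0,T]$ are bounded
in terms of $T$, the Lipschitz constant, and the moment bounds on the data.
Uniqueness is local: a field that solves the equation up to a stopping time
agrees with $u$ up to that time. If $r$ and $\phi$ are non-random functions of
$u$ alone, then the law of $u$ is determined by that of $u(0)$, and $u$ is a
Feller process on $C(\T)$.

\medskip\noindent{\bf (S2)} The field $Z$ has a continuous version. If
$\alpha\in(0,1/2)$ and $k>6/(1-2\alpha)$, then
\[
	\left\|\sup_{\substack{(t,x)\ne(s,y)\\ s,t\le T}}
	\frac{|Z(t,x)-Z(s,y)|}{|t-s|^{\alpha/2}+|x-y|^\alpha}\right\|_k
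	\le C_{\alpha,k,T}\sup_{t\le T,\,x\in\T}\big(\|r(t,x)\|_k+\|\phi(t,x)\|_k\big).
\]
This is Kolmogorov's continuity theorem, applied to the usual bound of order
$|t-s|^{1/4}+|x-y|^{1/2}$ for $\|Z(t,x)-Z(s,y)\|_k$.

\medskip
We also use the positivity theorem of Mueller \cite{Mueller91} and Shiga
\cite{Shiga}, in the following form. Because we need it on $\T$ and with random
coefficients, we include a proof in Appendix \ref{sec:app}. See \cite{FSY} for
results of this kind on general spaces.

\begin{lemma}\label{lem:pos}
Let $a$ and $b$ be bounded predictable fields, let $r\ge0$ be tame, and let $u$
be the tame solution of
\begin{equation}\label{eq:lin}
	\partial_tu=\partial_x^2u+au+r+bu\dot W
\end{equation}
with non-random $u(0)\in C_+(\T)$. Then $u\ge0$ a.s. If $u(0)\ne\zero$, then
$u>0$ on $(0,\infty)\times\T$ a.s.
\end{lemma}

\subsection{A moment bound}

For an integer $N\ge1$, let $V_N:=V$ on $[0,N]$, and extend it by $V_N(x):=0$
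for $x<0$ and $V_N(x):=xV(N)/N$ for $x>N$. Then $V_N$ is Lipschitz, and
$|V_N(x)|\le C(1+|x|^{m_0})$ uniformly in $N$. Let $\psi_N$ be the solution of
\eqref{eq:RD} with $V_N$ in place of $V$. It solves \eqref{eq:lin} with
$a=V_N(\psi_N)/\psi_N$, $b=\lambda\sigma(\psi_N)/\psi_N$, and $r=0$, where
$0/0:=0$. Hence $\psi_N\ge0$, and $\psi_N>0$ at positive times if
$\psi_0\ne\zero$.

\begin{proposition}\label{pr:moment}
Given $\alpha\in(0,1/2)$, $k\ge2$, and $R>0$, there exist $C$ and $N_0$ such that
\begin{equation}\label{eq:moment}
	\E\sup_{t\in[0,1]}\|\psi_N(t)\|_{C(\T)}^k
	+\sup_{n\ge1}\E\sup_{t\in[n,n+1]}\|\psi_N(t)\|_{C^\alpha(\T)}^k\le C
\end{equation}
whenever $N\ge N_0$ and $\|\psi_0\|_{C(\T)}\le R$.
\end{proposition}

\begin{proof}
We may assume that $k>6/(1-2\alpha)$. Let $q:=m_0k$, and let $\gamma>0$, to be
chosen shortly. By Lemma \ref{lem:V}, $V_N(x)+\gamma x\le A_\gamma$ for all
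$x\ge0$ once $N$ is large. The mild form of the equation for
$\e^{\gamma t}\psi_N$ therefore gives
\[
	0\le\psi_N(t,x)\le R+\frac{A_\gamma}{\gamma}
	+\lambda\int_{(0,t)\times\T}\e^{-\gamma(t-s)}p_{t-s}(x,y)\sigma(\psi_N(s,y))\,W(\d s\,\d y).
\]
The quantity $S_T:=\sup_{t\le T,\,x\in\T}\|\psi_N(t,x)\|_q$ is finite by
{\bf (S1)}. By the Burkholder--Davis--Gundy and Minkowski inequalities,
\[
	S_T\le R+\frac{A_\gamma}{\gamma}
	+C_q\lambda\lip\left(\int_0^\infty\e^{-2\gamma s}p_{2s}(0,0)\,\d s\right)^{1/2}S_T .
\]
Since $p_{2s}(0,0)\le C(1+s^{-1/2})$, we can choose $\gamma$ so that the last
coefficient of $S_T$ is at most $1/2$. Then $S_T\le2R+2A_\gamma/\gamma$ for all
$T$. It follows that $\psi_N$, $V_N(\psi_N)$, and $\sigma(\psi_N)$ are bounded in
$L^k(\Omega)$, uniformly in $(t,x)$ and in large $N$.

Now restart the equation at time $n-1$, and write
$\psi_N(n-1+t)=\cP_t\psi_N(n-1)+Z(t)$ for $t\in[0,2]$. By {\bf (S2)}, the $k$th
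moment of $\sup_{t\le2}\|Z(t)\|_{C^\alpha(\T)}$ is bounded uniformly in $n$ and
in large $N$. For $t\in[1,2]$ we have
$\|\cP_tf\|_{C^\alpha(\T)}\le C\|f\|_{L^1(\T)}$, and this bounds the second term
of \eqref{eq:moment}. For the first term, take $n=1$ and use
$\|\cP_t\psi_0\|_{C(\T)}\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Let $T_N:=\inf\{t\ge0:\|\psi_N(t)\|_{C(\T)}\ge N\}$. By local uniqueness,
$\psi_{N'}=\psi_N$ on $[0,T_N]$ when $N'\ge N$. By \eqref{eq:moment},
\begin{equation}\label{eq:TN}
	\P\{T_N\le T\}\le C(1+T)N^{-2}\qquad\text{for all large $N$},
\end{equation}
uniformly over bounded sets of initial profiles. Thus $T_N\uparrow\infty$ a.s.,
and setting $\psi:=\psi_N$ on $[0,T_N]$ defines a solution of \eqref{eq:RD}. It
inherits positivity from $\psi_N$ and, by {\bf (S2)}, H\"older continuity.

Suppose that a continuous non-negative adapted field solves \eqref{eq:RD} up to
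a stopping time $\tau$. For every $N$, it agrees with $\psi_N$ until time $\tau$
or until it reaches the level $N$. So it agrees with $\psi$ up to $\tau$. This
proves uniqueness, in the local form that we need in \S\ref{sec:unique}.

Finally, \eqref{eq:TN} shows that $\psi$ inherits the Markov property from
$\psi_N$. It also shows that, for bounded continuous $\Phi$, the function
$P_t\Phi$ is a locally uniform limit of continuous functions. So $\psi$ is Feller.
\end{proof}

By Fatou's lemma, \eqref{eq:moment} holds with $\psi$ in place of $\psi_N$. We use
it in that form from now on.

\section{Existence of Invariant Measures}\label{sec:inv}

\subsection{A quadratic form}

Let $K(x):=1+|x|-\frac12x^2$ for $x\in[-1,1]$, regarded as a function on $\T$.
With $*$ denoting convolution on $\T$, define
\[
	M(t):=\int_\T\psi(t,x)\,\d x,\qquad Q(t):=(K*\psi(t),\psi(t)).
\]
Because $1\le K\le\frac32$ and $\psi\ge0$, and by the Cauchy--Schwarz inequality,
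\begin{equation}\label{eq:compare}
	0\le K*\psi\le\tfrac32M,\qquad M^2\le Q\le\tfrac32M^2,\qquad
	M^2\le2\|\psi\|_{L^2}^2 .
\end{equation}
The kernel is chosen so that $K''=2\delta_0-1$. This produces the first two terms
in the next formula.

\begin{lemma}\label{lem:Ito}
The process $Q$ is a continuous semimartingale, and
\begin{align*}
	\d Q&=\Big\{4\|\psi\|_{L^2}^2-2M^2+2(K*\psi,V(\psi))
		+\lambda^2\|\sigma(\psi)\|_{L^2}^2\Big\}\,\d t\\
	&\qquad+2\lambda\int_\T(K*\psi)\,\sigma(\psi)\,W(\d t\,\d x).
\end{align*}
\end{lemma}

\begin{proof}
The Fourier series $K(x)=\frac43-2\sum_{n\ge1}(\pi n)^{-2}\cos(\pi nx)$ shows that
\[
	K(x-y)=\sum_{j\ge0}k_je_j(x)e_j(y),\qquad
	k_0=\tfrac83,\quad k_j=-2/\nu_j\ \text{ for $j\ge1$},
\]
with uniform convergence. Hence $Q=\sum_jk_j\xi_j^2$, where $\xi_j:=(\psi,e_j)$.
By \eqref{eq:modes} and It\^o's formula,
\[
	\d(\xi_j^2)=\Big\{-2\nu_j\xi_j^2+2\xi_j(e_j,V(\psi))+\lambda^2(e_j^2,\sigma^2(\psi))\Big\}\,\d t
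	+2\lambda\xi_j\int_\T e_j\sigma(\psi)\,W(\d t\,\d x).
\]
Multiply by $k_j$ and sum over $j$, using the identities
\[
	-2\sum_{j\ge0}k_j\nu_j\xi_j^2=4\sum_{j\ge1}\xi_j^2=4\|\psi\|_{L^2}^2-2M^2,\qquad
	\sum_{j\ge0}k_j\xi_je_j=K*\psi,\qquad
	\sum_{j\ge0}k_je_j^2=K(0)=1 .
\]
The first series increases to its sum. The other two converge uniformly, with
errors $o(1)M$ and $o(1)$. So \eqref{eq:moment} justifies the passage to the
limit in all of the integrals.
\end{proof}

\begin{proposition}\label{pr:persist}
If $0<\lambda<\lambda_0$ and $\psi_0\ne\zero$, then
\[
	\liminf_{T\to\infty}\frac1T\int_0^T\E\|\psi(t)\|_{C(\T)}^{m_0}\,\d t>0 .
\]
\end{proposition}

\begin{proof}
Let $\kappa:=\lambda^2\lip^2$, so that $0<\kappa<V'(0)\le1$. Let $c$ be the
constant in part 3 of Lemma \ref{lem:V}. That lemma and \eqref{eq:compare} give
\[
	(K*\psi,V(\psi))\ge\big(\kappa-c\|\psi\|_{C(\T)}^{m_0}\big)Q
\]
and
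\[
	\frac{\d\langle Q\rangle}{\d t}=4\lambda^2\|(K*\psi)\sigma(\psi)\|_{L^2}^2
	\le9\lambda^2\|\sigma(\psi)\|_{L^2}^2\,Q .
\]
By Theorem \ref{th:exist}, $Q>0$ at all times. Therefore
$\d\log Q=D\,\d t+\d\mathcal{N}$, where $\mathcal{N}$ is a continuous local
martingale and
\begin{align*}
	QD&\ge4\|\psi\|_{L^2}^2-2M^2+2\big(\kappa-c\|\psi\|_{C(\T)}^{m_0}\big)Q
		+\left(1-\tfrac92\right)\lambda^2\|\sigma(\psi)\|_{L^2}^2\\
	&\ge\left(4-\tfrac72\kappa\right)\|\psi\|_{L^2}^2-2M^2
		+2\big(\kappa-c\|\psi\|_{C(\T)}^{m_0}\big)Q .
\end{align*}
Since $4-\frac72\kappa>0$, \eqref{eq:compare} shows that the first two terms on
the last line add up to at least $-\frac74\kappa M^2\ge-\frac74\kappa Q$. Thus
\[
	D\ge\frac\kappa4-2c\|\psi\|_{C(\T)}^{m_0}.
\]
Let $\tau_n\uparrow\infty$ be stopping times that localize $\mathcal{N}$. Then
\[
	\log Q(0)+\frac\kappa4\E(T\wedge\tau_n)-2c\int_0^T\E\|\psi(t)\|_{C(\T)}^{m_0}\,\d t
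	\le\E\log Q(T\wedge\tau_n)\le\log\E\sup_{t\le T}Q(t).
\]
By \eqref{eq:moment}, the right-hand side is at most $\log(C(1+T))$. Let
$n\to\infty$, divide by $T$, and let $T\to\infty$. The limit inferior in the
statement is at least $\kappa/(8c)$.
\end{proof}

\subsection{The Krylov--Bogoliubov argument}

Every invariant measure $\mu\ne\delta_\zero$ can be written as
\begin{equation}\label{eq:split}
	\mu=(1-a)\delta_\zero+a\mu',\qquad\text{where $0<a\le1$ and $\mu'\{\zero\}=0$}.
\end{equation}
Since $\mu$ and $\delta_\zero$ are invariant, so is the probability measure $\mu'$.

\begin{corollary}\label{co:exist}
If $0<\lambda<\lambda_0$, then there is an invariant measure $\mu_+$ that
satisfies $\mu_+\{\zero\}=0$ and part 1(c) of Theorem \ref{th:RD}.
\end{corollary}

\begin{proof}
Fix $\psi_0\ne\zero$, and let $\mu_T:=T^{-1}\int_1^{T+1}P_t(\psi_0,\cdot)\,\d t$.
By \eqref{eq:moment},
\[
	\sup_{T>0}\int\|f\|_{C^\alpha(\T)}^k\,\mu_T(\d f)<\infty
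	\qquad\text{for all $\alpha\in(0,1/2)$ and $k\ge2$}.
\]
By the Arzel\`a--Ascoli theorem, $\mu_T$ converges weakly on $C_+(\T)$, along some
sequence $T\to\infty$, to a probability measure $\mu$. Such a limit is invariant,
because $\psi$ is Feller \cite[\S3.1]{DZ96}. The H\"older norms are lower
semicontinuous on $C(\T)$, so they have finite moments of all orders under $\mu$.
Uniform integrability and Proposition \ref{pr:persist} give
$\int\|f\|_{C(\T)}^{m_0}\,\mu(\d f)>0$. Hence $\mu\ne\delta_\zero$, and we take for
$\mu_+$ the measure $\mu'\le\mu/a$ of \eqref{eq:split}.
\end{proof}

\section{Uniqueness of a Non-trivial Invariant Measure}\label{sec:unique}

In this section $\low>0$, and $\lambda>0$ is arbitrary. We use two classical
theorems.

\medskip\noindent{\bf Girsanov's theorem} \cite[Theorem 10.14]{DZ14}. If $h$ is a
bounded predictable field that vanishes after time $1$, then $\dot W+h$ is a
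space-time white noise, for the same filtration, under a probability measure that
is equivalent to $\P$.

\medskip\noindent{\bf Doob's theorem} \cite[Theorem 1]{KS}. Let $P$ be a Markov
kernel on a Polish space such that the measures $P(x,\cdot)$ are all equivalent.
Then $P$ has at most one invariant probability measure. If there is one, then
$P^n(x,\cdot)$ converges to it in total variation for every $x$.

\begin{proposition}\label{pr:equiv}
If $f,g\in C_{>0}(\T)$, then $P_1(f,\cdot)$ and $P_1(g,\cdot)$ are equivalent.
\end{proposition}

\begin{proof}
Let $A$ be a Borel set with $P_1(f,A)=0$. By symmetry, it is enough to prove that
$P_1(g,A)=0$. Fix $N$, and let $v$ be the truncated solution $\psi_N$ started from
$g$. In view of \eqref{eq:TN}, it suffices to prove that $\P\{v(1)\in A\}=0$.

Consider the following equation on $(0,1)\times\T$, with $w(0)=f-g$:
\[
	\partial_tw=\partial_x^2w+\frac{V_N(v+(1-t)w)-V_N(v)}{1-t}
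	+\lambda\,\frac{\sigma(v+(1-t)w)-\sigma(v)}{1-t}\,\dot W .
\]
Its coefficients are predictable and vanish at $w=0$. They are Lipschitz in $w$,
with the same constants as $V_N$ and $\lambda\sigma$. By {\bf (S1)} and
{\bf (S2)}, there is a tame solution that is continuous on all of
$[0,1]\times\T$. Define $z:=v+(1-t)w$. The product rule gives
\begin{equation}\label{eq:z}
	\partial_tz=\partial_x^2z+V_N(z)-w+\lambda\sigma(z)\dot W,
	\qquad z(0)=f,\qquad z(1)=v(1).
\end{equation}

We claim that $z>0$ on $[0,1]\times\T$ a.s. For $t<1$ we have $-w=(v-z)/(1-t)$. So
on each interval $[0,t_0]$ with $t_0<1$, the field $z$ solves \eqref{eq:lin} with
\[
	a=\frac{V_N(z)}{z}-\frac1{1-t},\qquad b=\frac{\lambda\sigma(z)}{z},\qquad
	r=\frac{v}{1-t}\ge0 .
\]
Lemma \ref{lem:pos} shows that $z>0$ on $[0,1)\times\T$, and $z(1)=v(1)>0$. This
proves the claim.

Because $\low>0$, it follows that
\[
	h:=\frac{V_N(z)-V(z)-w}{\lambda\sigma(z)}
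\]
is an adapted field that is continuous on $[0,1]\times\T$. Hence
$\tau_n:=1\wedge\inf\{t:\|h(t)\|_{C(\T)}\ge n\}$ equals $1$ for all large $n$, a.s.
Moreover, \eqref{eq:z} can be written as
\[
	\partial_tz=\partial_x^2z+V(z)+\lambda\sigma(z)(\dot W+h).
\]

Fix $n$. By Girsanov's theorem, $\dot W+h\ind_{\{t<\tau_n\}}$ is a white noise
under a measure $\tilde\P$ that is equivalent to $\P$. Let $\tilde\psi$ be the
solution of \eqref{eq:RD} that is driven by this noise and starts from $f$. The
field $z$ solves the same equation up to time $\tau_n$, so $z=\tilde\psi$ on
$[0,\tau_n]$. Therefore,
\[
	\tilde\P\{v(1)\in A,\ \tau_n=1\}\le\tilde\P\{\tilde\psi(1)\in A\}=P_1(f,A)=0 .
\]
The event on the left is then $\P$-null as well. Let $n\to\infty$.
\end{proof}

\begin{corollary}\label{co:unique}
At most one invariant measure $\mu$ satisfies $\mu\{\zero\}=0$. If it exists, then
$\mu(C_{>0}(\T))=1$, and $P_t(\psi_0,\cdot)\to\mu$ in total variation for every
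$\psi_0\ne\zero$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:exist}, $P_1(f,C_{>0}(\T))=1$ for every $f\ne\zero$. So
$\mu=\mu P_1$ is carried by $C_{>0}(\T)$. This set is open in $C(\T)$, hence
Polish, and $P_1$ is a Markov kernel on it. Proposition \ref{pr:equiv} and Doob's
theorem show that $\mu$ is unique, and that
$\|P_n(f,\cdot)-\mu\|_{\rm TV}\to0$ for every $f\in C_{>0}(\T)$. If $t\ge n+1$, then
\[
	\|P_t(\psi_0,\cdot)-\mu\|_{\rm TV}
	\le\int\|P_n(f,\cdot)-\mu\|_{\rm TV}\,P_1(\psi_0,\d f).
\]
The right-hand side tends to zero as $n\to\infty$, by bounded convergence.
\end{proof}

\section{Proof of Theorem \ref{th:RD}}\label{sec:proof}

We have $0<\lambda_0\le1/\low<\lambda_1$. Parts 1(a), 1(c), and 1(d) follow from
Corollaries \ref{co:exist} and \ref{co:unique}. Part 1(b) follows from 1(a) and
\eqref{eq:split}.

We turn to part 2. The total mass $M$ is strictly positive at all times, and
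\eqref{eq:modes} with $j=0$ reads
\[
	\d M=\left(\int_\T V(\psi)\,\d x\right)\d t+\lambda\int_\T\sigma(\psi)\,W(\d t\,\d x).
\]
Since $V(x)\le x$, It\^o's formula gives
\[
	\log M(t)\le\log M(0)+t+\mathcal{M}_t-\tfrac12\langle\mathcal{M}\rangle_t,
\]
where $\mathcal{M}$ is a continuous local martingale and, by \eqref{eq:compare},
\[
	\langle\mathcal{M}\rangle_t=\lambda^2\int_0^t\frac{\|\sigma(\psi(s))\|_{L^2}^2}{M^2(s)}\,\d s
	\ge\frac{\lambda^2\low^2}{2}\,t .
\]
The strong law for continuous local martingales gives
$\mathcal{M}_t/\langle\mathcal{M}\rangle_t\to0$ a.s. Hence
\begin{equation}\label{eq:mass}
	\limsup_{t\to\infty}\frac1t\log M(t)\le1-\frac{\lambda^2\low^2}{4}\qquad\text{a.s.}
\end{equation}

Next, let $f\ne\zero$ be non-negative, with $S:=\|f\|_{C(\T)}$ and
$H:=\|f\|_{C^{1/4}(\T)}<\infty$. Then $f\ge S/2$ at all points within distance
$(S/2H)^4\le1/16$ of a maximum point of $f$. So $\int_\T f\ge S\,(S/2H)^4$. Applied
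to $\psi(t)$, this says that
\[
	\|\psi(t)\|_{C(\T)}^5\le16\,M(t)\,\|\psi(t)\|_{C^{1/4}(\T)}^4 .
\]
By \eqref{eq:moment} with $k=2$ and the Borel--Cantelli lemma, almost surely
$\|\psi(t)\|_{C^{1/4}(\T)}\le t$ for all large $t$. Together with \eqref{eq:mass},
this proves the rate of decay in part 2.

Finally, let $\lambda>\lambda_1$, let $\mu$ be invariant, and put
$\Phi(f):=1\wedge\|f\|_{C(\T)}$. We have shown that $P_t\Phi\to0$ pointwise on
$C_+(\T)$. So $\int\Phi\,\d\mu=\int P_t\Phi\,\d\mu\to0$, and
$\mu=\delta_\zero$.\qed

\appendix
\section{Appendix: Proof of Lemma \ref{lem:pos}}\label{sec:app}

Both steps are known. The first follows Donati-Martin and Pardoux \cite{DMP}, and
the second is Mueller's iteration \cite{Mueller91}.

\medskip\noindent\emph{Step 1: Non-negativity.} In this step $u(0)\ge0$ may be
random and discontinuous, as in {\bf (S1)}. Let $\Pi_n$ be the orthogonal
projection onto the span of $e_0,\ldots,e_n$, and let
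$B_j(t):=\int_{(0,t)\times\T}e_j\,\d W$. Let $u_n$ solve \eqref{eq:lin} with
$\sum_{j\le n}e_j\dot B_j$ in place of $\dot W$. In the mild form, this amounts to
applying $\Pi_n$ to the stochastic integrand. Since $\Pi_n$ is a contraction of
$L^2$, the usual Picard iteration shows that $u_n$ exists and is tame, uniformly
in $n$.

Let $\Phi(y):=\max(-y,0)^3$. For $\varepsilon>0$ and $x\in\T$, the process
$(\cP_\varepsilon u_n(t))(x)$ is a semimartingale. Apply It\^o's formula to $\Phi$
of this process, integrate over $x$, and take expectations. The terms that come
from $\partial_x^2$ and from $r$ are non-positive, because $\Phi''\ge0$ and
$\Phi'\le0$. Discard them and let $\varepsilon\downarrow0$. Since
$y\Phi'(y)=3\Phi(y)$ and $y^2\Phi''(y)=6\Phi(y)$, we obtain
\[
	\E\int_\T\Phi(u_n(t))\,\d x
	\le\int_0^t\E\int_\T\Big(3a+3b^2\sum_{j\le n}e_j^2\Big)\Phi(u_n(s))\,\d x\,\d s .
\]
By Gronwall's lemma, $u_n(t)\ge0$ almost everywhere, a.s.

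For $t\le T$, the mild equations show that
$D_n(t):=\E\|u_n(t)-u(t)\|_{L^2}^2$ satisfies
\[
	D_n(t)\le C\int_0^t\frac{D_n(s)}{\sqrt{t-s}}\,\d s
	+C\int_0^t\d s\int_\T\d x\ \E\big\|(I-\Pi_n)[p_{t-s}(x,\cdot)b(s)u(s)]\big\|_{L^2}^2 .
\]
The last term tends to zero by dominated convergence. So the bounded function
$D:=\limsup_nD_n$ satisfies $D(t)\le C\int_0^t(t-s)^{-1/2}D(s)\,\d s$, and hence
vanishes. Since $u$ is continuous for $t>0$, we conclude that $u\ge0$ a.s.

\medskip\noindent\emph{Step 2: Strict positivity.} Choose $\delta>0$ and a closed
arc $I_0$ of radius $\rho>0$ such that $u(0)\ge\delta\ind_{I_0}$. Fix $0<t_0<T$.
For a large integer $n$, put $\theta:=t_0/n$, and let $I_j$ be the set of points
within distance $j/n$ of $I_0$. Thus $I_j=\T$ when $j\ge n$.

If $x\in I_{j+1}$, then $I_j$ contains one of the two arcs $x\pm[1/n,\rho]$. The
mass that $p_\theta(x,\cdot)$ gives to such an arc tends to $1/2$ as $n\to\infty$,
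because $1/n=o(\sqrt\theta)$. So, for large $n$,
\[
	\cP_\theta\ind_{I_j}\ge\tfrac13\quad\text{on $I_{j+1}$, for every $j\ge0$}.
\]

Let $U_j$ solve \eqref{eq:lin} with $r=0$, starting from $\ind_{I_j}$ at time
$j\theta$. By {\bf (S1)}, and by {\bf (S2)} with $\alpha=1/4$ and $k=16$,
\[
	\P\left\{\sup_{t\le\theta}\big\|U_j(j\theta+t)-\cP_t\ind_{I_j}\big\|_{C(\T)}
	>\tfrac1{12}\right\}\le C\theta^2,
\]
uniformly in $j$ and $n$. Let $G_n$ be the event that none of these events occurs
for $0\le j\le T/\theta$. Then $\P(G_n)\to1$ as $n\to\infty$.

Let $E_j:=\{u(j\theta)\ge\delta4^{-j}\ind_{I_j}\}\in\cF_{j\theta}$. Step 1, applied
from time $j\theta$ to $(u-\delta4^{-j}U_j)\ind_{E_j}$, shows that a.s.\ on $E_j$,
\[
	u\ge\delta4^{-j}U_j\quad\text{on $[j\theta,(j+1)\theta]\times\T$}.
\]
Since $u\ge0$ and $\frac13-\frac1{12}=\frac14$, induction shows that a.s.\ on $G_n$
the event $E_j$ occurs for all $j\le T/\theta$. When $n\le j\le T/\theta$, we have
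$U_j\ge\frac{11}{12}$ on $[j\theta,(j+1)\theta]\times\T$ on the event $G_n$. Hence
$u>0$ on $[t_0,T]\times\T$ a.s.\ on $G_n$. Let $n\to\infty$, and then let
$t_0\downarrow0$ and $T\uparrow\infty$.\qed

\end{document}
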